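\documentclass[11pt]{amsart}

\usepackage[british]{babel}
\usepackage[letterpaper,total={6in,8.5in},top=1.3in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{IntroA}{Theorem~\ref{thm:main}}
\newtheorem*{IntroB}{Corollary~\ref{cor:convex}}
\newtheorem*{IntroC}{Theorem~\ref{thm:generic}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
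\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Anosov Projective Surfaces and Cubic Differentials]{Anosov Projective Surfaces Arise from Holomorphic Cubic Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every projective structure $\p$ with Anosov geodesic flow on a closed oriented surface is defined by a Weyl connection and a cubic differential that is holomorphic with respect to this connection. No flatness is assumed. The underlying conformal structure minimises Mettler's energy, and the cubic differential vanishes precisely when $\p$ contains a Weyl connection. The minimiser is unique for an open and dense set of Anosov structures. It is also unique for every properly convex structure, where it is the conformal structure found by Labourie and Loftin. The main step is a maximum principle whose barrier is built from the stable and unstable Jacobi fields of $\p$.
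\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented surface. A \textit{projective structure} $\p$ on $M$ is the collection of all torsion-free connections having a given family of unparametrised geodesics. Once a complex structure $J$ is chosen, $\p$ has a distinguished member $\D+\Re\Phi$. Here $\D$ is a \textit{Weyl connection}, that is, a torsion-free connection preserving $J$, and $\Phi$ is a cubic differential divided by an area form. A conformal metric $g$ turns the pair $(\D,\Phi)$ into a triple $(g,A,\theta)$, with $A$ a cubic differential and $\theta$ a $1$-form. Every $J$ gives such a description, and the question we study is whether $\p$ singles out a preferred one.

For two classes of structures on surfaces with $\chi(M)<0$ it does. If $\p$ contains a Weyl connection, then exactly one complex structure has $\Phi=0$, by a theorem of Mettler~\cite{MetRig}. If $\p$ is \textit{properly convex}, that is, a quotient of a properly convex domain in $\mathbb{RP}^2$, then Labourie~\cite{Lab} and Loftin~\cite{Lof} showed that it arises from a triple $(g,A,0)$ with
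\begin{equation}\label{eq:wang}
\ov{\partial}A=0\quad\text{and}\quad K_g=-1+2|A|^2_g.
\end{equation}
Mettler and Paternain~\cite{MP} proved that the two classes meet only in the hyperbolic structures. They wrote the condition for $\p$ to contain a Weyl connection as the equation
\begin{equation}\label{eq:beltrami}
\D''\mu-\mu\,\D'\mu=\Phi\mu^3+\ov{\Phi}
\end{equation}
for a Beltrami differential $\mu$, and used Pestov's identity to exclude solutions when~\eqref{eq:wang} holds and $A\neq0$.

A common framework for both classes was proposed by Mettler~\cite{MetExt}. He considers the \textit{energy}
$$
\E_\p(J)=\int_M|A|^2_g\,d\sigma,
$$
which depends only on $\p$ and $J$. It is the least squares functional of~\eqref{eq:beltrami}, see~\eqref{eq:leastsquares} below. Its critical points are called \textit{extremal}. He shows that $J$ is extremal precisely when $A$ is holomorphic in the twisted sense
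\begin{equation}\label{eq:hol}
\ov{\partial}A=(\theta-i\star_g\theta)\otimes A,
\end{equation}
so the two preferred complex structures above are extremal. Triples satisfying~\eqref{eq:hol} also occur in the work of Fox~\cite{Fox}, as minimal Lagrangian connections~\cite{MetLag}, and as the thermostats of~\cite{MPAnosov}. In these constructions the complex structure is part of the data. To our knowledge, no theorem produces an extremal complex structure from a given non-flat projective structure.

We prove such a theorem under a dynamical hypothesis. Call $\p$ \textit{Anosov} if its geodesics, lifted to the circle bundle of $M$, are the orbits of an Anosov flow. This is an open condition. It holds for the Levi-Civita connections of negatively curved metrics and, by Benoist~\cite{Ben}, for all properly convex structures.

\begin{IntroA}
Let $\chi(M)<0$ and let $\p$ be an Anosov projective structure on $M$. Then $\E_\p$ attains its infimum at a smooth complex structure. In particular, $\p$ arises from a triple $(g,A,\theta)$ satisfying~\eqref{eq:hol}, in which $A$ vanishes if and only if $\p$ contains a Weyl connection. Moreover, if $\p_k\to\p$ and $J_k$ is extremal for $\p_k$, then a subsequence of $J_k$ converges in $C^\infty$.
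\end{IntroA}

Thus~\eqref{eq:hol}, which is a hypothesis in~\cite{MP,MPAnosov}, can always be arranged for an Anosov projective structure. The solutions of~\eqref{eq:hol} form a vector space of real dimension $-5\chi(M)$, so the whole obstruction to solving~\eqref{eq:beltrami} is finite-dimensional.

We also show that an extremal complex structure with $K_g-\delta_g\theta\leqslant 2|A|^2_g$ is the only minimiser (Theorem~\ref{thm:unique}). For properly convex structures this identifies the minimiser and gives a sharp form of the theorem of Mettler and Paternain.

\begin{IntroB}
Let $\chi(M)<0$ and let $\p$ be the properly convex structure defined by a solution $(g,A)$ of~\eqref{eq:wang}. If $J$ has Beltrami differential $\mu$ with respect to $g$, then
$$
\E_\p(J)\geqslant\int_M|A|^2_g\,d\sigma+\int_M\frac{|\mu|^2}{1-|\mu|^2}\,d\sigma .
$$
In particular, the conformal structure of $g$ is the unique minimiser of $\E_\p$.
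\end{IntroB}

The last result gives a canonical complex structure and cubic differential for most Anosov structures. It also describes the set on which~\eqref{eq:beltrami} is solvable.

\begin{IntroC}
Let $\chi(M)<0$ and let $\mathcal{A}$ be the space of Anosov projective structures on $M$.
\begin{itemize}
\item[(i)] On an open and dense subset of $\mathcal{A}$ there are only finitely many extremal complex structures, and the minimiser of $\E_\p$ is unique and depends smoothly on $\p$.
\item[(ii)] The structures containing a Weyl connection form a closed submanifold of $\mathcal{A}$ of codimension $-5\chi(M)$.
\end{itemize}
\end{IntroC}

We do not prove that the minimiser is unique for every Anosov structure, nor that a properly convex structure has no other critical points. Existence does require some hypothesis: on the torus there is a projective structure without conjugate points whose energy has no minimiser (Remark~\ref{rem:torus}).

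The starting point of the proofs is a Gauss--Bonnet identity from~\cite{MetExt}. It converts $\E_\p$ into a Dirichlet integral for sections of a bundle of hyperbolic planes, with a potential given by the Ricci curvature. The gradient of a section is measured in the conformal structure that the section itself defines. Hence ellipticity is lost if a minimising sequence escapes to infinity in the fibres, and this is the difficulty to overcome. Near infinity a conformal structure is close to a line field, and the leading part of the energy resembles the index form along the lines of that field. We show that the Anosov property provides a positive function $\psi$ on $TM\setminus0$, homogeneous of degree $-2$, with
$$
X^2\psi+\Ric(v,v)\,\psi<0,
$$
where $X$ is the geodesic spray. The level set $\{\psi=1\}$ defines polar coordinates near infinity in which cutting off the radial coordinate lowers the energy. The use of a convex barrier is modelled on the theory of harmonic maps~\cite{HKW}, and the regularity theory that follows it is due to Morrey~\cite{Mor}.

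\section{Preliminaries}

We fix notation and recall some facts from~\cite{MP}. Complex structures are compatible with the orientation and are identified with conformal structures. All objects are smooth unless we say otherwise, and spaces of smooth objects carry the $C^\infty$ topology.

\subsection{The connection defined by a complex structure}

Two torsion-free connections lie in the same projective structure exactly when they differ by $\Sym(\beta)$ for a $1$-form $\beta$, where $\Sym(\beta)(v,w)=\beta(v)w+\beta(w)v$. Given $\p$ and $J$, there is a unique $\nabla^J\in\p$ which in each holomorphic coordinate $z=x+iy$ has the form
\begin{equation}\label{eq:nablaJ}
\nabla^J_{\partial_{\bar z}}\partial_z=0,\qquad \nabla^J_{\partial_z}\partial_z=\Gamma\,\partial_z+\Phi\,\partial_{\bar z}.
\end{equation}
This is the connection $\D+\Re\Phi$ of~\cite[Proposition 3.5]{MP}, and $\D$ is obtained by omitting $\Phi$. For a conformal metric $g=\ee^{2u}|dz|^2$ with area form $d\sigma$, the triple $(g,A,\theta)$ is given by
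$$
A=\ee^{2u}\Phi\,dz^3,\qquad \Gamma=2u_z-2\theta(\partial_z),
$$
and we normalise so that $|A|^2_g\,d\sigma=|\Phi|^2dx\wedge dy$. Thus $\p$ contains a Weyl connection for $J$ if and only if $\E_\p(J)=0$. For fixed $J$, the map $\p\mapsto(\D,\Phi)$ is an affine isomorphism.

Our convention is $\Ric(v,w)=\tr(\xi\mapsto R(\xi,v)w)$. From~\eqref{eq:nablaJ} we get
$$
\Ric(\partial_z,\partial_z)=\Phi_{\bar z}+\ov{\Gamma}\Phi,\qquad \Ric(\partial_{\bar z},\partial_z)=-\Gamma_{\bar z}-|\Phi|^2 .
$$
Hence the symmetric part of the Ricci tensor of $\nabla^J$ is
\begin{equation}\label{eq:ricci}
\kappa\, g+2\Re\big((\Phi_{\bar z}+\ov{\Gamma}\Phi)\,dz^2\big),\qquad \kappa:=K_g-\delta_g\theta-2|A|^2_g .
\end{equation}
The equation $\Phi_{\bar z}+\ov{\Gamma}\Phi=0$ is the same as~\eqref{eq:hol}. Its left hand side is a Cauchy--Riemann operator on a line bundle of degree $-3\chi(M)$. If $\chi(M)<0$, this operator is surjective and its kernel has real dimension $-5\chi(M)$, by the Riemann--Roch theorem.

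\subsection{Moving frames}

Let $\nabla$ be any connection in $\p$ and let $E_1,E_2$ be a local oriented $g$-orthonormal frame. Define real $1$-forms $\tau,\omega,S,T$ by
\begin{equation}\label{eq:frame}
\nabla E_1=(\tau+S)E_1+(T+\omega)E_2,\qquad \nabla E_2=(T-\omega)E_1+(\tau-S)E_2 .
\end{equation}
With $e=E_1-iE_2$ this reads $\nabla e=(\tau+i\omega)e+(S-iT)\bar e$. Let $\zeta$ be the $(1,0)$-form with $\zeta(e)=2$ and write
$$
S-iT=a\,\zeta+b\,\ov{\zeta}.
$$
Modulo $e$ we have $\nabla_ee\equiv2a\bar e$ and $\nabla_{\bar e}e\equiv2b\bar e$. Adding $\Sym(\beta)$ to $\nabla$ leaves $a$ unchanged and adds $\beta(e)/2$ to $b$. Comparing with~\eqref{eq:nablaJ}, we see that $A=a\zeta^3$, and that $b=0$ if and only if $\nabla=\nabla^J$. Furthermore,
\begin{equation}\label{eq:ST}
|S|^2_g+|T|^2_g=2\big(|a|^2+|b|^2\big),\qquad S\wedge T=\big(|b|^2-|a|^2\big)\,d\sigma .
\end{equation}

Now let $z$ be holomorphic for a complex structure $J_0$ with data $(\D,\Phi)$, and let $J$ have Beltrami differential $\mu$ relative to $J_0$. We can take $e=2(\partial_z-\bar\mu\,\partial_{\bar z})$, in which case $d\sigma=(1-|\mu|^2)^{-1}dx\wedge dy$. Since $\D'\mu=\mu_z+\Gamma\mu$ and $\D''\mu=\mu_{\bar z}-\ov{\Gamma}\mu$, computing $\nabla_ee$ from~\eqref{eq:nablaJ} gives
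\begin{equation}\label{eq:leastsquares}
\E_\p(J)=\int_M\frac{\big|\D''\mu-\mu\,\D'\mu-\Phi\mu^3-\ov{\Phi}\big|^2}{(1-|\mu|^2)^3}\,dx\wedge dy .
\end{equation}

\subsection{The bundle of conformal structures}\label{sec:Z}

Fix an area form $\eps$ on $M$. Adding $\Sym(\beta)$ to a connection changes $\nabla\eps$ by $-3\beta\otimes\eps$, so $\p$ contains exactly one connection with $\nabla\eps=0$. Each conformal structure contains exactly one metric with area form $\eps$, and we represent it by the inverse of that metric,
$$
G=E_1\otimes E_1+E_2\otimes E_2,\qquad \eps(E_1,E_2)=1 .
$$
These tensors form a bundle $Z\to M$ with fibre $\mathrm{SL}(2,\R)/\mathrm{SO}(2)$. We give the fibres the invariant metric $\langle\cdot,\cdot\rangle$ of curvature $-1$, for which $t\mapsto\ee^tE_1\otimes E_1+\ee^{-t}E_2\otimes E_2$ is a unit speed geodesic. A unit tangent vector at $G$ is then a symmetric tensor with eigenvalues $\pm1$ relative to $G$. If $\nabla\eps=0$, then $\tau=0$ in~\eqref{eq:frame}, and the quadratic form $\langle\nabla G,\nabla G\rangle$ equals $4(S^2+T^2)$.

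\section{The energy}

In this section we rewrite the energy in two ways. One gives the uniqueness result, and the other is used for existence.

\subsection{A Gauss--Bonnet identity}

Lemma~\ref{lem:GB} and Proposition~\ref{prop:EL} are, up to notation, due to Mettler~\cite{MetExt}. We include the short proofs.

\begin{Lemma}\label{lem:GB}
For every $\nabla\in\p$ and every metric $g$, with complex structure $J$,
\begin{equation}\label{eq:GB}
\E_\p(J)=\pi\chi(M)+\int_M|b|^2\,d\sigma-\frac14\int_M\tr_g\Ric(\nabla)\,d\sigma .
\end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{eq:frame}, the curvature forms of $\nabla$ satisfy $R^2_1-R^1_2=2\,d\omega-4\,S\wedge T$. Also $\tr_g\Ric=(R^1_2-R^2_1)(E_1,E_2)$. The form $\omega$ is a connection form on the unit circle bundle of $g$, so $\int_Md\omega=-2\pi\chi(M)$, as for the Levi-Civita connection. Using~\eqref{eq:ST} we obtain
$$
\int_M\tr_g\Ric\,d\sigma=4\pi\chi(M)+4\int_M\big(|b|^2-|a|^2\big)\,d\sigma ,
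$$
which is~\eqref{eq:GB}.
\end{proof}

\begin{Proposition}\label{prop:EL}
A complex structure is extremal if and only if its triple satisfies~\eqref{eq:hol}.
\end{Proposition}

\begin{proof}
Let $J_s$ be a variation of $J$ and apply~\eqref{eq:GB} to $J_s$ with the fixed connection $\nabla^J$. Since $b=0$ at $s=0$, the term containing $b$ is $O(s^2)$. The last term is stationary for all variations exactly when the symmetric part of $\Ric(\nabla^J)$ is a multiple of $g$. Now use~\eqref{eq:ricci}.
\end{proof}

Next take the connection $\nabla\in\p$ with $\nabla\eps=0$. Combining~\eqref{eq:GB} with the first identity in~\eqref{eq:ST} gives
\begin{equation}\label{eq:dirichlet}
4\,\E_\p(J)-2\pi\chi(M)=\F(G):=\int_ML(G)\,\eps,\qquad L(G)=|S|^2_g+|T|^2_g-\tfrac12\tr_g\Ric .
\end{equation}
In coordinates with $\eps=dx^1\wedge dx^2$, a section of $Z$ is a map $u$ into the hyperbolic plane, and
\begin{equation}\label{eq:local}
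L=\tfrac14\,G^{ij}(u)\,\big\langle\partial_iu+\xi_i(x,u),\,\partial_ju+\xi_j(x,u)\big\rangle-\tfrac12\,G^{ij}(u)\Ric_{ij}(x).
\end{equation}
Here the $\xi_i$ are smooth and depend linearly on the Christoffel symbols of $\nabla$. In a global chart of the hyperbolic plane, the Euler--Lagrange system has the form
\begin{equation}\label{eq:system}
\partial_i\big(G^{ij}(u)\,\partial_ju\big)=f(x,u,du),
\end{equation}
where $f$ is a polynomial of degree two in $du$ whose coefficients are smooth in $(x,u)$.

\subsection{The uniqueness result}

\begin{Theorem}\label{thm:unique}
Let $\chi(M)<0$ and suppose $\p$ arises from a triple $(g_0,A,\theta)$ satisfying~\eqref{eq:hol} and
$$
\kappa=K_{g_0}-\delta_{g_0}\theta-2|A|^2_{g_0}\leqslant0 .
$$
Let $J_0$ be the complex structure of $g_0$. If $J$ has Beltrami differential $\mu$ relative to $J_0$, then
\begin{equation}\label{eq:gap}
\E_\p(J)\geqslant\E_\p(J_0)+\int_M|\kappa|\,\frac{|\mu|^2}{1-|\mu|^2}\,d\sigma_0 .
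\end{equation}
Moreover, $J_0$ is the only minimiser of $\E_\p$.
\end{Theorem}

\begin{proof}
We apply Lemma~\ref{lem:GB} to both $J$ and $J_0$, each time with the connection $\nabla^{J_0}$. By~\eqref{eq:ricci} the symmetric part of its Ricci tensor is $\kappa g_0$. For a metric $g$ with complex structure $J$ we have
$$
\tr_g(g_0)\,d\sigma=2\,\frac{1+|\mu|^2}{1-|\mu|^2}\,d\sigma_0 .
$$
Since $b=0$ for $J_0$, subtracting the two identities gives
$$
\E_\p(J)-\E_\p(J_0)=\int_M|b|^2\,d\sigma-\int_M\kappa\,\frac{|\mu|^2}{1-|\mu|^2}\,d\sigma_0 ,
$$
and~\eqref{eq:gap} follows.

Suppose that $\E_\p(J)=\E_\p(J_0)$, so that $b=0$ and $\kappa\mu=0$. We have $\int_M\kappa\,d\sigma_0=2\pi\chi(M)-2\E_\p(J_0)<0$, hence $\mu$ vanishes on a non-empty open set. Take $e=2(\partial_z-\bar\mu\,\partial_{\bar z})$ as before. By~\eqref{eq:nablaJ}, the condition $\nabla^{J_0}_{\bar e}e\in\C e$ implies that locally $|\bar e(\bar\mu)|\leqslant C|\mu|$. The vector field $\bar e$ is of type $(0,1)$ for $J$. By Carleman's similarity principle, $\mu$ either has isolated zeros or vanishes identically. Therefore $\mu=0$.
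\end{proof}

\begin{Corollary}\label{cor:convex}
Let $\chi(M)<0$ and let $\p$ be the properly convex structure defined by a solution $(g,A)$ of~\eqref{eq:wang}. If $J$ has Beltrami differential $\mu$ with respect to $g$, then
$$
\E_\p(J)\geqslant\int_M|A|^2_g\,d\sigma+\int_M\frac{|\mu|^2}{1-|\mu|^2}\,d\sigma .
$$
In particular, the conformal structure of $g$ is the unique minimiser of $\E_\p$.
\end{Corollary}

\begin{proof}
This is Theorem~\ref{thm:unique} with $\theta=0$ and $\kappa=-1$.
\end{proof}

\begin{Remark}
If $\p$ as in Theorem~\ref{thm:unique} contains a Weyl connection, then the minimum of $\E_\p$ is zero and so $A=0$. This recovers~\cite[Corollary 6.2]{MP} without Pestov's identity. The minimal Lagrangian connections of~\cite[Remark 6.3]{MP} satisfy~\eqref{eq:hol} with $\kappa=-1$. Hence the assumption $|A|^2_g\leqslant1$ in~\cite[Corollary 6.4]{MP} can be dropped, and two such connections with the same unparametrised geodesics are equal.
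\end{Remark}

\begin{Remark}\label{rem:torus}
On the torus $\R^2/\mathbb{Z}^2$, let $\nabla$ have the single non-zero Christoffel symbol $\Gamma^y_{xx}=-1$. In the coordinates $(x,y-x^2/2)$ it lifts to the standard flat connection of the plane, so there are no conjugate points. For $G=s\,\partial_x\otimes\partial_x+s^{-1}\partial_y\otimes\partial_y$ the energy is a constant multiple of $s^3$, so its infimum is zero. If it were attained, then $a=0$, and $b=0$ by~\eqref{eq:GB}. Then $\nabla$ would preserve a conformal structure. This is impossible, since its holonomy contains a non-trivial unipotent matrix.
\end{Remark}

\section{The Jacobi equation}

From now on $\nabla$ is the connection in $\p$ with $\nabla\eps=0$, and $X$ is its geodesic spray on $TM\setminus0$. Homogeneity of a function on $TM\setminus0$ refers to positive scalings. The operator $X$ raises the degree of homogeneity by one.

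Let $\gamma$ be a geodesic of $\nabla$ with $\dot\gamma(0)=v$ and let $Y$ be a Jacobi field along $\gamma$. Since $\eps$ is parallel, the function $y=\eps(\dot\gamma,Y)$ satisfies
\begin{equation}\label{eq:jacobi}
\ddot y+\Ric(\dot\gamma,\dot\gamma)\,y=0 ,
\end{equation}
and $y$ vanishes identically exactly when $Y$ is tangent to $\gamma$. Let $SM$ be the unit tangent bundle of an auxiliary metric $|\cdot|$. The lifts of the geodesics to $SM$, parametrised by arc length, are the orbits of a thermostat flow with generator $F$, see~\cite[Section 3]{MP}. The pair $(y(0),\dot y(0))$ gives linear coordinates on $T_vSM/\R F$. In these coordinates the linearised flow is the solution operator of~\eqref{eq:jacobi}, and the vertical direction is $\{y(0)=0\}$.

We use the following result of Dairbekov and Paternain~\cite{DP}: \textit{for an Anosov thermostat on a closed oriented surface, the vertical direction is nowhere contained in the weak stable or the weak unstable bundle.}

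\begin{Proposition}\label{prop:psi}
If $\p$ is Anosov, there is a smooth positive function $\psi$ on $TM\setminus0$, even and homogeneous of degree $-2$, such that
\begin{equation}\label{eq:super}
X^2\psi+\Ric(v,v)\,\psi<0 .
\end{equation}
\end{Proposition}

\begin{proof}
By the result just quoted, the stable and unstable lines have the form $\dot y=r^sy$ and $\dot y=r^uy$. The functions $r^s,r^u$ on $TM\setminus0$ are continuous, homogeneous of degree one, and nowhere equal. Let $\gamma:(t_-,t_+)\to M$ be the maximal geodesic with $\dot\gamma(0)=v$. Let $y^s,y^u$ be the stable and unstable solutions of~\eqref{eq:jacobi} with value $1$ at $t=0$. Both are positive.

The arc length $l$ along $\gamma$ runs over all of $\R$, and $dt=dl/|\dot\gamma|$. On the stable and unstable lines the norm of $TSM/\R F$ is uniformly comparable to $|y|/|\dot\gamma|$. Hence there are $C,c>0$ such that, for $|v|=1$,
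\begin{equation}\label{eq:decay}
\frac{y^s}{|\dot\gamma|}\leqslant C\ee^{-cl}\quad\text{for } l\geqslant0,\qquad \frac{y^u}{|\dot\gamma|}\leqslant C\ee^{cl}\quad\text{for } l\leqslant0 .
\end{equation}
The quotient $y^u/y^s$ tends to infinity as $l\to\infty$, and its logarithmic derivative is $r^u-r^s$. Therefore $r^u>r^s$. Define
$$
\psi_0(v)=\frac{1}{r^u(v)-r^s(v)}\left(\int_{t_-}^0y^u\,dt+\int_0^{t_+}y^s\,dt\right).
$$
By~\eqref{eq:decay} the two integrals converge and are continuous in $v$. The function $\psi_0$ is positive and homogeneous of degree $-2$.

The Wronskian $W=\dot y^uy^s-y^u\dot y^s$ is constant, so along $\gamma$ we have
$$
\psi_0(\dot\gamma(t))=\frac1W\left(y^s(t)\int_{t_-}^ty^u+y^u(t)\int_t^{t_+}y^s\right).
$$
Differentiating twice shows that $X\psi_0$ and $X^2\psi_0$ exist, are continuous, and satisfy
$$
X^2\psi_0+\Ric(v,v)\,\psi_0=-1 .
$$

It remains to smooth $\psi_0$. After restriction to $SM$, the operator $X$ acts on functions of a given degree as $F$ plus multiplication by a smooth function. Using a partition of unity and convolution in flow boxes of $F$, we find a smooth function $\psi_1$ of degree $-2$ such that $F^j(\psi_1-\psi_0)$ is as small as we wish on $SM$ for $j=0,1,2$. Then $\psi_1$ is positive and satisfies~\eqref{eq:super}. Finally, $X^2$ commutes with $v\mapsto-v$, so we may take $\psi(v)=\psi_1(v)+\psi_1(-v)$.
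\end{proof}

\section{A maximum principle}

In this section $\psi$ is a function as in Proposition~\ref{prop:psi}. We use it to confine sections of $Z$ to a compact set.

\subsection{Coordinates near infinity}

Let $\I=\{\psi=1\}\subset TM$. Each fibre $\I_x$ is a centrally symmetric closed curve transverse to the radial direction. It need not be convex. For $v\in\I_x$ let $n\in T_xM$ be the vector tangent to $\I_x$ at $v$ with $\eps(v,n)=1$. Replacing $v$ by $-v$ replaces $n$ by $-n$.

\begin{Lemma}\label{lem:collar}
For $R_0$ sufficiently large, the map
$$
(\pm v,t)\mapsto G=\ee^t\,v\otimes v+\ee^{-t}\,n\otimes n
$$
is a diffeomorphism from $(\I/\pm)\times(R_0,\infty)$ onto the complement of a compact subset of $Z$.
\end{Lemma}

\begin{proof}
Passing to tensors up to scale identifies $Z$ with the interior of a closed disc bundle $\ov{Z}\subset\mathbb{P}(S^2TM)$, whose boundary consists of the tensors of rank one. The map $(\pm v,s)\mapsto[v\otimes v+s\,n\otimes n]$ restricts at $s=0$ to a diffeomorphism onto $\partial\ov{Z}$. It is transverse to $\partial\ov{Z}$ there, because $\det(v\otimes v+s\,n\otimes n)=s$. Hence for small $s\geqslant0$ it parametrises a collar of $\partial\ov{Z}$. Now put $s=\ee^{-2t}$.
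\end{proof}

For $R>R_0$ we write $Z_R$ for the compact set $Z\setminus\{t>R\}$. If $G$ is a section of $Z$, its \textit{truncation} $G_R$ is obtained by replacing $t$ with $R$ wherever $t>R$, leaving $v$ unchanged. The truncation of a smooth section is a Lipschitz section of $Z_R$.

\subsection{The energy near infinity}

Let $\omega_1,\omega_2$ be the semibasic $1$-forms on $\I$ dual to the frame $(v,n)$. Since $\nabla\eps=0$, there are $1$-forms $\alpha,\eta,\rho$ on $\I$ with
$$
\nabla v=\alpha\,v+\eta\,n,\qquad \nabla n=\rho\,v-\alpha\,n .
$$
The fibres of $\I$ are tangent to $n$, so $\alpha$ vanishes on them and $\eta$ does not. Hence $(\omega_1,\omega_2,\eta)$ is a coframing of $\I$, and $\alpha=\alpha_1\omega_1+\alpha_2\omega_2$ for functions $\alpha_1,\alpha_2$ on $\I$.

Consider a smooth section $G$ of $Z$ over an open set on which it takes values in $\{t>R_0\}$. Locally it is given by a section $v$ of $\I$ and a function $t$. We pull back the above forms by $v$, and denote the values of a $1$-form on $v$ and $n$ by the subscripts $1$ and $2$. In particular $t_1=dt(v)$ and $t_2=dt(n)$. The functions $\eta_1,\eta_2$ record the first derivatives of the section $v$.

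The frame $E_1=\ee^{t/2}v$, $E_2=\ee^{-t/2}n$ is orthonormal, and~\eqref{eq:fr2} below follows from~\eqref{eq:frame}:
\begin{equation}\label{eq:fr2}
S=\alpha+\tfrac12dt,\qquad T=\tfrac12\big(\ee^t\eta+\ee^{-t}\rho\big).
\end{equation}
A $1$-form $\beta$ has norm $|\beta|^2_g=\ee^t\beta_1^2+\ee^{-t}\beta_2^2$. Taking divergences with respect to $\eps$, we have
$$
\Div\big(\ee^t\alpha_1v-\ee^{-t}\alpha_2n\big)=\ee^t\alpha_1t_1+\ee^{-t}\alpha_2t_2+\ee^t\Div(\alpha_1v)-\ee^{-t}\Div(\alpha_2n).
$$
Substituting into~\eqref{eq:dirichlet} gives
\begin{equation}\label{eq:L}
L(G)=\tfrac14\big(\ee^tt_1^2+\ee^{-t}t_2^2\big)+\Lambda(t)+\Div\big(\ee^t\alpha_1v-\ee^{-t}\alpha_2n\big),
\end{equation}
where, for $s\in\R$,
\begin{align*}
\Lambda(s)={}&\ee^s\Big(\alpha_1^2-\Div(\alpha_1v)-\tfrac12\Ric(v,v)\Big)+\ee^{-s}\Big(\alpha_2^2+\Div(\alpha_2n)-\tfrac12\Ric(n,n)\Big)\\
&+\tfrac14\ee^s\big(\ee^s\eta_1+\ee^{-s}\rho_1\big)^2+\tfrac14\ee^{-s}\big(\ee^s\eta_2+\ee^{-s}\rho_2\big)^2 .
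\end{align*}
The coefficients of $\Lambda$ depend on the section $v$ but not on the function $t$. They and the vector fields $\alpha_1v$, $\alpha_2n$ are unchanged when $v$ is replaced by $-v$.

\begin{Lemma}\label{lem:monotone}
There is $R>R_0$ such that $\Lambda'(s)>0$ for all $s\geqslant R$ and all local sections $v$ of $\I$. The same $\psi$ and $R$ work for all projective structures in a neighbourhood of $\p$.
\end{Lemma}

\begin{proof}
All constants below, including those implicit in $O(\cdot)$, are independent of the section $v$. They come from smooth functions on the compact manifold $\I$.

Let $F_\psi$ be the vector field on $\I$ on which $(\omega_1,\omega_2,\eta)$ takes the values $(1,0,0)$. Its integral curves satisfy $\dot x=v$ and $\nabla_{\dot x}v=\alpha_1v$. So if $f$ is homogeneous of degree $m$, then $F_\psi f=Xf+m\alpha_1f$ on $\I$. Applying this to $\psi$, and then to $X\psi/(2\psi)$, we find
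$$
\alpha_1=\frac{X\psi}{2\psi},\qquad F_\psi\alpha_1=\frac{X^2\psi}{2\psi}-\alpha_1^2 .
$$
Along the section, $d\alpha_1(v)=F_\psi\alpha_1+O(|\eta_1|)$ and $\Div v=\tr\nabla v=\alpha_1+\eta_2$. Therefore
$$
\Div(\alpha_1v)=\frac{X^2\psi}{2\psi}+\alpha_1\eta_2+O(|\eta_1|).
$$
Moreover $\rho_j=O(1+|\eta_j|)$ and $\Div(\alpha_2n)=O(1+|\eta_1|+|\eta_2|)$. Collecting powers of $\ee^s$ we obtain
$$
\Lambda(s)=\tfrac14\eta_1^2\,\ee^{3s}+c_1\ee^s+c_{-1}\ee^{-s}+c_{-3}\ee^{-3s},
$$
where $|c_{-1}|+|c_{-3}|\leqslant C(1+\eta_1^2+\eta_2^2)$ and
$$
c_1=\left(\frac{\eta_2}{2}-\alpha_1\right)^2-\frac{X^2\psi+\Ric(v,v)\,\psi}{2\psi}+O\big(|\eta_1|+\eta_1^2\big).
$$
By~\eqref{eq:super} the middle term, with its sign, is bounded below by a positive constant. Hence $c_1\geqslant c(1+\eta_2^2)-C\eta_1^2$ for some $c,C>0$. For $s\geqslant0$ it follows that
$$
\ee^{-s}\Lambda'(s)\geqslant\big(\tfrac34\ee^{2s}-C\big)\eta_1^2+c\,(1+\eta_2^2)-3C\ee^{-2s}\big(1+\eta_1^2+\eta_2^2\big),
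$$
which is positive for $s$ large.

The coordinates $(\pm v,t)$ depend only on $\psi$ and $\eps$. The inequality~\eqref{eq:super} and the above bounds persist under small perturbations of $\nabla$, and this gives the last claim.
\end{proof}

\begin{Proposition}\label{prop:barrier}
Let $R$ be as in Lemma~\ref{lem:monotone} and let $G$ be a smooth section of $Z$.
\begin{itemize}
\item[(i)] We have $\F(G_R)\leqslant\F(G)$.
\item[(ii)] If $G$ is extremal, then it takes values in $Z_R$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Let $U\subset M$ be the open set on which $t>R$. The vector field
$$
Y=(\ee^t-\ee^R)\,\alpha_1v-(\ee^{-t}-\ee^{-R})\,\alpha_2n
$$
on $U$, extended by zero, is Lipschitz on $M$. Almost everywhere outside $U$ we have $L(G_R)=L(G)$ and $\Div Y=0$. On $U$ we apply~\eqref{eq:L} to both $G$ and $G_R$, and get
$$
L(G)-L(G_R)=\tfrac14\big(\ee^tt_1^2+\ee^{-t}t_2^2\big)+\Lambda(t)-\Lambda(R)+\Div Y\geqslant\Div Y .
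$$
Integrating over $M$ proves (i).

(ii) Suppose that $U$ is non-empty, and let $x_0\in U$ be a point where $t$ is maximal. Vary $t$ near $x_0$ while keeping $v$ fixed. By~\eqref{eq:L}, the Euler--Lagrange equation for these variations is
$$
\tfrac12\Div\big(\ee^tt_1v+\ee^{-t}t_2n\big)=\tfrac14\big(\ee^tt_1^2-\ee^{-t}t_2^2\big)+\Lambda'(t).
$$
At $x_0$ the left hand side equals $\frac12G^{ij}\partial_i\partial_jt\leqslant0$, while the right hand side equals $\Lambda'(t)>0$. This is a contradiction.
\end{proof}

\section{The existence result}

We use two classical facts about functions of two variables, see~\cite{Mor} and~\cite[Chapters III and VI]{Gia}. First, if $u\in W^{1,2}$ satisfies $\int_{B_r}|du|^2\leqslant Cr^{2\nu}$ on all small discs, for some $0<\nu<1$, then $u$ is H\"older continuous. Second, a continuous $W^{1,2}$ weak solution of a system of the form~\eqref{eq:system}, with $G^{ij}$ smooth and positive definite, is smooth.

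\begin{Theorem}\label{thm:main}
Let $\chi(M)<0$ and let $\p$ be an Anosov projective structure on $M$. Then $\E_\p$ attains its infimum at a smooth complex structure. In particular, $\p$ arises from a triple $(g,A,\theta)$ satisfying~\eqref{eq:hol}, in which $A$ vanishes if and only if $\p$ contains a Weyl connection. Moreover, if $\p_k\to\p$ and $J_k$ is extremal for $\p_k$, then a subsequence of $J_k$ converges in $C^\infty$.
\end{Theorem}

\begin{proof}
\textit{A weak minimiser.} By~\eqref{eq:dirichlet}, the infimum $\F_0$ of $\F$ over smooth sections is finite. Identify $Z$ with a vector bundle by means of the fibrewise exponential map at a fixed section. Let $\mathcal{W}$ be the set of bounded $W^{1,2}$ sections. On any compact subset of $Z$, formula~\eqref{eq:local} gives
\begin{equation}\label{eq:growth}
C^{-1}|du|^2-C\leqslant L\leqslant C|du|^2+C .
\end{equation}
Every element of $\mathcal{W}$ is the limit, in $W^{1,2}$ and almost everywhere, of a uniformly bounded sequence of smooth sections. Hence $\F\geqslant\F_0$ on $\mathcal{W}$.

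Take a smooth minimising sequence. By Proposition~\ref{prop:barrier}(i), its truncations form a minimising sequence with values in $Z_R$. By~\eqref{eq:growth} a subsequence of these converges, weakly in $W^{1,2}$ and almost everywhere, to some $G\in\mathcal{W}$. The integrand~\eqref{eq:local} is convex and quadratic in $du$, and its coefficients converge boundedly almost everywhere. Therefore $\F(G)\leqslant\F_0$. Thus $G$ minimises $\F$ over all of $\mathcal{W}$, and not only over the sections of $Z_R$.

\textit{Regularity.} Represent $G$ locally by a bounded map $u$ into $\R^2$, and put $Q(r)=\int_{B_r}|du|^2$ for a small disc $B_r$ with arbitrary centre. For almost every $r$, replace $u$ on $B_r$ by the Euclidean harmonic function $h$ with the same boundary values. It obeys the same bound as $u$, so the new section lies in $\mathcal{W}$. By minimality and~\eqref{eq:growth},
$$
Q(r)\leqslant C\int_{B_r}|dh|^2+Cr^2\leqslant Cr\int_{\partial B_r}|du|^2+Cr^2=CrQ'(r)+Cr^2 .
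$$
Integrating this inequality gives $Q(r)\leqslant Cr^{2\nu}$ for some $\nu\in(0,1)$, so $u$ is continuous. All bounded $W^{1,2}$ variations are admissible, so $u$ is a weak solution of~\eqref{eq:system}. Hence it is smooth.

The corresponding complex structure minimises $\E_\p$, and its triple satisfies~\eqref{eq:hol} by Proposition~\ref{prop:EL}. If $\p$ contains a Weyl connection, then the minimum is zero and so $A=0$. The converse is clear.

\textit{Compactness.} Let $G_k$ represent $J_k$. By Proposition~\ref{prop:barrier}(ii) and the last claim of Lemma~\ref{lem:monotone}, $G_k$ takes values in $Z_R$ for large $k$. It suffices to bound the first derivatives of $G_k$. Indeed, the $L^q$ and Schauder estimates for~\eqref{eq:system} then bound all higher derivatives.

Suppose that, along a subsequence, the maximum $\lambda_k$ of the first derivatives tends to infinity. We may assume that it is attained at points $x_k$ which converge. Represent $G_k$ near the limit point by $u_k$, and consider the maps $x\mapsto u_k(x_k+x/\lambda_k)$. They are uniformly bounded, their derivatives are uniformly bounded, and their derivatives at the origin are bounded away from zero. By the same elliptic estimates, a subsequence converges in $C^2_{\mathrm{loc}}(\R^2)$ to a bounded non-constant map $u$. The terms of~\eqref{eq:local} involving $\xi_i$ or $\Ric$ disappear in the limit. So $u$ is critical, under compactly supported variations, for
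$$
\int_{\R^2}|du|^2_G,\qquad |du|^2_G:=G^{ij}(u)\langle\partial_iu,\partial_ju\rangle .
$$

Let $\ell$ be the hyperbolic cosine of the distance to a point of the hyperbolic plane. Then $\operatorname{Hess}\ell=\ell\,\langle\cdot,\cdot\rangle$ and $|\grad\ell|\leqslant\ell$. Vary $u$ in the direction $\varphi^2\grad\ell$, where $\varphi$ is a compactly supported function on $\R^2$. By Section~\ref{sec:Z}, the resulting variation $\dot G$ of the coefficients satisfies $\dot G\geqslant-\varphi^2\ell\,G$. Hence
\begin{align*}
0&=\int_{\R^2}\dot G^{ij}\langle\partial_iu,\partial_ju\rangle+2\varphi^2\ell\,|du|^2_G+4\varphi\,G^{ij}\,\partial_i\varphi\,\partial_j(\ell\circ u)\\
&\geqslant\int_{\R^2}\varphi^2\ell\,|du|^2_G-4|\varphi|\,\ell\,|d\varphi|_G\,|du|_G .
\end{align*}
Since $u$ is bounded, the Cauchy--Schwarz inequality gives $\int\varphi^2|du|^2\leqslant C\int|d\varphi|^2$. In the plane there are cut-off functions equal to $1$ on any given disc for which the right hand side is arbitrarily small. So $u$ is constant, a contradiction.
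\end{proof}

\section{Generic structures and Weyl connections}

In this last section $\chi(M)<0$. Let $\Psi(\p,J)$ denote the Euler--Lagrange expression of $\E_\p$ at $J$. Fix $\nu\in(0,1)$. Then $\Psi$ is smooth as a map from $C^{1,\nu}\times C^{2,\nu}$ to $C^{0,\nu}$, and for smooth $\p$ its zeros are smooth. By~\eqref{eq:local}, the derivative $\partial_J\Psi$ at a zero is elliptic and formally self-adjoint, hence Fredholm of index zero. We call an extremal $J$ \textit{non-degenerate} if $\partial_J\Psi$ is invertible. By the implicit function theorem, such a $J$ continues to a locally unique extremal structure depending smoothly on $\p$.

We recall from~\cite{MetRig}, see also~\cite[Corollary 4.6]{MP}, that at most one complex structure has $\E_\p(J)=0$.

\begin{Theorem}\label{thm:generic}
Let $\chi(M)<0$ and let $\mathcal{A}$ be the space of Anosov projective structures on $M$.
\begin{itemize}
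\item[(i)] On an open and dense subset of $\mathcal{A}$ there are only finitely many extremal complex structures, and the minimiser of $\E_\p$ is unique and depends smoothly on $\p$.
\item[(ii)] The structures containing a Weyl connection form a closed submanifold of $\mathcal{A}$ of codimension $-5\chi(M)$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $\mathcal{A}_1\subset\mathcal{A}$ consist of those $\p$ all of whose extremal structures are non-degenerate. It is open by the compactness statement in Theorem~\ref{thm:main}.

To see that it is dense, fix $\p_0\in\mathcal{A}$. Up to a bundle isomorphism, $\Psi$ is the expression $\Phi_{\bar z}+\ov{\Gamma}\Phi$, and this operator is surjective in $\Phi$. So at each extremal $J$, finitely many smooth variations of $\p_0$ suffice to cover the cokernel of $\partial_J\Psi$. By compactness, there is one finite-dimensional space $W$ of variations such that
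$$
(w,J)\mapsto\Psi(\p_0+w,J)
$$
is a submersion at each of its zeros with $w\in W$ small. These zeros form a manifold of dimension $\dim W$. If $w$ is a regular value of its projection to $W$, then $\p_0+w\in\mathcal{A}_1$. Density now follows from Sard's theorem.

Near a point of $\mathcal{A}_1$, compactness and the implicit function theorem show that the extremal structures form finitely many distinct smooth branches $J_1(\p),\dots,J_N(\p)$. It suffices to prove that the functions $\E_\p(J_j(\p))$ have pairwise distinct differentials at every point. For then their values are pairwise distinct on an open and dense set.

A variation of $\p$ is given by a section $B$ of $S^2(T^*M)\otimes TM$. Put $c(v)=\eps(v,B(v,v))$. Every cubic form $c$ on $M$ arises in this way. Use the metric with area form $\eps$, so that $\eps(e,\bar e)=2i$. Then $B$ changes $a$ by $c(e)/(4i)$. Since $J_j$ is critical, the differential of $\E_\p(J_j(\p))$ is
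$$
c\mapsto\int_Mc(\Theta_j)\,\eps,\qquad \Theta_j=\tfrac12\Im\big(\bar a\,e\otimes e\otimes e\big),
$$
where $a$ and $e$ refer to $J_j$. Regard $\Theta_j$ as a cubic polynomial on the fibres of $T^*M$. Where $a\neq0$, its Hessian determinant is a non-zero multiple of the quadratic form $G$, so $\Theta_j$ determines $J_j$ there. By~\eqref{eq:hol}, $a$ either has isolated zeros or vanishes identically. Hence $\Theta_j=\Theta_k$ implies that either $J_j=J_k$, or both have energy zero. In the second case $J_j=J_k$ as well, by the result recalled above. This proves (i).

(ii) Suppose $\p_k\to\p$ in $\mathcal{A}$ and $\E_{\p_k}(J_k)=0$. By Theorem~\ref{thm:main} a subsequence of $J_k$ converges, and the limit has energy zero. So the set in question is closed.

Now let $\p_0\in\mathcal{A}$ be given by $(\D,0)$ with respect to $J_0$. Then $J_0$ is the unique minimiser of $\E_{\p_0}$. By~\eqref{eq:leastsquares}, the Hessian at $J_0$ is $2\|\D''\mu\|^2$. Beltrami differentials are sections of a line bundle of degree $2\chi(M)<0$, so $\D''$ is injective on them and $J_0$ is non-degenerate. Limits of minimisers are minimisers. Hence, by compactness, every $\p$ near $\p_0$ has a unique minimiser $J(\p)$, and it depends smoothly on $\p$.

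The solution spaces of~\eqref{eq:hol} for $J(\p)$ are the kernels of a smooth family of surjective Fredholm operators. They therefore form a smooth vector bundle of real rank $-5\chi(M)$ over a neighbourhood of $\p_0$. The differential $\Phi$ of $(\p,J(\p))$ is a section of this bundle, and it vanishes exactly when $\p$ contains a Weyl connection.

Let $\Phi_1$ lie in the fibre over $\p_0$, and let $\p_s$ be given by $(\D,s\Phi_1)$ with respect to $J_0$. Then $J_0$ is extremal for $\p_s$, so $J(\p_s)=J_0$ for small $s$ by local uniqueness. The section thus takes the value $s\Phi_1$ at $\p_s$. Consequently it is transverse to the zero section, which proves (ii).
\end{proof}

\end{document}
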